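\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\DeclareMathOperator{\dist}{dist}
\newcommand{\CC}{\mathbb{C}}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Haagerup's inequality and strong convergence of random groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a random group at any density $d<1/2$ satisfies Haagerup's inequality with a constant depending only on $d$: every function $f$ supported on a sphere of radius $r$ has convolution norm at most $C(d)(r+1)\|f\|_2$. The proof counts the geodesic quadrilaterals with two prescribed opposite sides. It follows that the regular representations of random groups converge strongly to that of the free group, with an explicit rate, at every density below $1/2$.
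\end{abstract}
\tableofcontents

\section{Introduction}

\paragraph{Random groups.} Fix $m\geq 2$ and put $q=2m-1$. In Gromov's density model \cite{Gro93}, the group $G_\ell(m,d)$ is the quotient of the free group $F_m$ by $\lfloor q^{d\ell}\rfloor$ independent, uniformly chosen, cyclically reduced words of length $\ell$. An event holds \textit{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $\ell\to\infty$.

For $d<1/2$ the group is a.a.s.\ infinite and hyperbolic, and its Cayley graph is a tree up to a scale proportional to $\ell$. Beyond that scale it is far from free. For instance, it has property (T) when $d>1/4$ \cite{Opp26}. Nevertheless, Ollivier \cite{Oll05} proved that the spectral radius of its simple random walk tends to that of $F_m$ for every $d<1/2$. This is a statement about one convolution operator. The problem we address is whether the norm estimates of the free group survive for all convolution operators at once, uniformly in $\ell$.

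\paragraph{Haagerup's inequality.} For $f\in\CC[G]$, let $\|f\|_G$ be the norm of left convolution by $f$ on $\ell^2(G)$. Haagerup \cite{Haa79} showed that
\[\|f\|_{F_m}\leq (r+1)\|f\|_2\]
when $f$ is supported on the sphere of radius $r$. Jolissaint \cite{Jol90} and de la Harpe \cite{dlH88} extended this \textit{rapid decay} property to hyperbolic groups. The constant obtained in this way involves the size of a ball whose radius is comparable to the hyperbolicity constant, so for $G_\ell(m,d)$ it is exponential in $\ell$. Arzhantseva and Dru\c{t}u \cite{AD12} proved rapid decay for $C'(1/10)$ presentations with no bound on the lengths of the relators, but random presentations are $C'(1/10)$ only below density $1/20$.

To our knowledge, no bound uniform in $\ell$, of any polynomial degree, was known over the whole range $d<1/2$. We obtain one of the optimal degree.

\begin{thm*}[Theorem \ref{haagerup}]
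For every $d<1/2$ there is $C=C(d)$ such that, for every $m\geq2$, a.a.s.\ the group $G=G_\ell(m,d)$ has the following property. For all $r\geq0$ and all $f\in\CC[G]$ supported on the sphere of radius $r$,
\[\|f\|_G\leq C(r+1)\|f\|_2.\]
\end{thm*}

Both $r$ and $f$ may depend on $\ell$ and on the relators.

\paragraph{Geodesic quadrilaterals.} The inequality comes from a count of the solutions of $ab=a'b'$ with $|a|=|a'|$ and $|b|=|b'|$. Such a solution is a quadrilateral in the Cayley graph, in which $a$ and $b'$ label opposite sides. In a free group these two labels leave at most $|a|+1$ possibilities. The same holds in a random group, up to a constant.

\begin{thm*}[Theorem \ref{quadrilaterals}]
If $d<1/2$, there is $C=C(d)$ such that a.a.s., for all $g,h\in G_\ell(m,d)$,
\[\#\{u : |gu|=|g|,\ |uh|=|h|\}\leq C(|g|+1).\]
\end{thm*}

To prove it, we glue the fillings of many quadrilaterals along the two prescribed sides and apply a non-planar isoperimetric inequality. Gluing diagrams along geodesics in this way is a technique of Gruber and Mackay \cite{GM21} and of Tsai \cite{Tsa24}. They used it to bound the number of parallel geodesics, in the triangular model and at density $d<1/6$ respectively. The difficulty is that faces of different diagrams may cancel. We remove all such cancellation by first extracting a sunflower, and this is why the argument works up to density $1/2$.

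\paragraph{Strong convergence.} A sequence of quotients $G_\ell$ of $F_m$ converges \textit{strongly} to $F_m$ if it converges to $F_m$ as a sequence of marked groups and $\|f\|_{G_\ell}\to\|f\|_{F_m}$ for all $f\in\CC[F_m]$. Random groups have this property in a quantitative form.

\begin{thm*}[Theorem \ref{strong}]
If $d<1/2$, there is $C=C(d)$ such that a.a.s.\ the following holds for $G=G_\ell(m,d)$. For all $N\geq1$, all $1\leq r\leq \ell/C$, and every nonzero $N\times N$ matrix $A$ over $\CC[F_m]$ supported on the ball of radius $r$,
\[\left|\log\frac{\|A\|_G}{\|A\|_{F_m}}\right|\leq C\,\frac{r\log(N\ell)}{\ell}.\]
\end{thm*}

Taking for $A$ the average of the generators and their inverses recovers Ollivier's theorem.

\paragraph{Product sets.} Lower bounds for product sets in hyperbolic groups are known with constants that depend on the group \cite{DS20,SY26}. Corollary \ref{products} gives $|AB|\geq |A||B|/(C(d)(r+1)^3)$ for all finite subsets $A,B$ of a random group with $A$ in the ball of radius $r$.

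\section{Preliminary: fillings and patterns}

Throughout, $0\leq d<1/2$ is fixed, $R$ is the set of relators, and $G=G_\ell(m,d)$. Put
\[\eta=\tfrac12-d,\qquad \theta=\tfrac12+\tfrac{\eta}{2},\qquad \theta'=\tfrac12+\tfrac{3\eta}{4},\]
so that $1/2<\theta<\theta'<1-d$. A quantity is \textit{bounded} if it has an upper bound depending only on $d$ and on the parameters $K$ or $L$ of the statement being proved. In particular, such bounds do not depend on $m$ or $\ell$. We always assume that $\ell$ is large.

\paragraph{Fillings.} The Cayley complex has a face for each $(g,r)\in G\times R$, whose boundary loop starts at $g$ and reads $r$. We write $\dist$ for the word metric and $|g|=\dist(1,g)$. The group acts on the left, preserving labels. We will use the following immediate fact:
\begin{equation}\label{rigid}
\text{two faces with the same relator and the same $t$-th edge are equal.}
\end{equation}

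Chains have coefficients in $\mathbb Z/2$, and are identified with finite sets of cells. We write $|\gamma|$ for the number of cells in a chain $\gamma$. For a set $\Delta$ of faces, $\partial\Delta$ is its boundary as a chain, and $\Delta^{(1)}$ is the graph formed by the boundary loops of its faces. A $1$-chain with boundary $x+y$ has at least $\dist(x,y)$ edges.

\begin{thm}[Gromov \cite{Gro93}, Ollivier \cite{Oll07}]\label{ollivier}
For every $\varepsilon>0$, a.a.s.\ every reduced van Kampen diagram of $G$ with $n$ faces has boundary length at least $(1-2d-\varepsilon)\ell n$. Moreover, there is an integer $D=D(d)$ such that a.a.s.\ all geodesic triangles in the Cayley graph are $D\ell/2$-thin.
\end{thm}

Here a triangle is $\delta$-thin if points with the same image in its comparison tripod are at distance at most $\delta$. Ollivier samples reduced words. The statement for cyclically reduced words follows by sampling at a slightly larger density and discarding words; see the proof of \cite[Lemma 4]{KV26}.

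We apply the theorem with $\varepsilon=\eta$, so that $1-2d-\varepsilon=\eta$. It has two consequences. First, the Cayley graph has girth at least $\eta\ell$. Second, a closed edge path of length at most $L\ell$ equals $\partial\Delta$ as a chain, where $\Delta$ has at most $L/\eta$ faces and $\Delta^{(1)}$ lies within distance $L\ell/\eta$ of the path. Indeed, map a reduced diagram to the Cayley complex and keep the faces that are covered an odd number of times. We call such a $\Delta$ a \textit{filling} of the path.

\begin{defi}
A \textup{tile} is a reduced edge path of length at most $\eta\ell/3$, possibly a single vertex. A \textup{$K$-graph} is a subgraph of the Cayley graph that is a union of at most $K$ tiles.
\end{defi}

By the girth bound, tiles are geodesics, and two tiles that meet do so in a single common subpath. A reduced path of length at most $L\ell$, such as the boundary loop of a face, is a union of a bounded number of tiles.

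\begin{lem}\label{counting}
Let $Q$ be a $K$-graph, let $y$ be a vertex of $Q$, and let $s\geq0$ be an integer.
\begin{enumerate}[(i)]
\item At most $K(2s+1)$ vertices $v$ of $Q$ satisfy $\dist(y,v)\leq s$.
\item The number of vertices at distance exactly $s$ from $y$ in the path metric of $Q$ is bounded in terms of $K$ alone.
\end{enumerate}
\end{lem}
\begin{proof}
A geodesic has at most $2s+1$ vertices in a ball of radius $s$, which gives (i). For (ii), mark $y$, the endpoints of the tiles, and the endpoints of their pairwise intersections. The marked vertices cut $Q$ into a bounded number of arcs whose interior vertices have degree $2$ in $Q$. On an arc in the component of $y$, the distance to $y$ in $Q$ is the minimum of two affine functions of slopes $1$ and $-1$. So it takes each value at most twice.
\end{proof}

\paragraph{Patterns.} We also need an isoperimetric inequality for complexes that are not planar. Inequalities of this kind are due to Odrzyg\'o\'zd\'z \cite{Odr21} and Tsai \cite{Tsa22}, and rest on a counting argument of Ollivier \cite{Oll04}. We include that argument, for a formulation that ignores vertices.

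\begin{defi}
A \textup{pattern} consists of a finite set of abstract faces, each carrying a relator in $R$, and a finite set of matchings. A \textup{slot} is a pair $(f,t)$, where $f$ is a face and $1\leq t\leq\ell$; it carries the $t$-th letter of the relator of $f$. A \textup{matching} is a bijection between two intervals of slots which either preserves the order and the letters, or reverses the order and inverts the letters.

The \textup{edges} of the pattern are the classes of the equivalence relation on slots generated by the matchings. The pattern is \textup{reduced} if $(f,t)$ and $(f',t)$ are inequivalent whenever $f\neq f'$ carry the same relator.
\end{defi}

\begin{lem}\label{sparse}
For every $K$, a.a.s.\ every reduced pattern with $n\leq K$ faces and at most $K$ matchings has at least $\theta'\ell n$ edges.
\end{lem}
\begin{proof}
List the distinct relators of the pattern as $r_1,\dots,r_k$, so that their multiplicities satisfy $n_1\geq\dots\geq n_k$. The \textit{shape} of the pattern records the matchings, with their directions, and the index of the relator carried by each face. The number of shapes is polynomial in $\ell$.

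A slot $(f,t)$ has \textit{kind} $(j,t)$ if $f$ carries $r_j$. Order the kinds lexicographically. Call a kind \textit{free} if no slot of this kind is equivalent to a slot of smaller kind, and let $\varphi_j$ be the number of free kinds of the form $(j,t)$. Two equivalent slots of free kinds have the same kind, so they coincide because the pattern is reduced. Hence there are at least $\sum_j n_j\varphi_j$ edges.

Given the shape, a letter of non-free kind is determined by an earlier letter. A letter of free kind has at most $q$ possible values, or $q+1$ if it begins a word. So there are at most $2^jq^{\varphi_1+\dots+\varphi_j}$ candidates for $(r_1,\dots,r_j)$. There are at least $q^\ell$ cyclically reduced words of length $\ell$, so $j$ given distinct words all belong to $R$ with probability at most $q^{-(1-d)\ell j}$. Since $\theta'<1-d$, a union bound shows that a.a.s.\ every shape that occurs satisfies $\varphi_1+\dots+\varphi_j\geq\theta'\ell j$ for all $j\leq k$. With $n_{k+1}=0$, we get
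\[\sum_j n_j\varphi_j=\sum_j(n_j-n_{j+1})(\varphi_1+\dots+\varphi_j)\geq\theta'\ell\sum_j(n_j-n_{j+1})j=\theta'\ell n.\qedhere\]
\end{proof}

From now on, randomness enters only through Theorem \ref{ollivier} and through Lemma \ref{sparse} for one sufficiently large bounded value of $K$.

\section{Gluing fillings in random groups}

The next definition is analogous to that of a self-sufficient set in Hrushovski's constructions \cite{Hru93}.

\begin{defi}
Let $\Delta$ be a finite set of faces. A subgraph $Y$ of the Cayley graph is \textup{$\Delta$-closed} if the following holds. Whenever $T\subset\Delta$ is nonempty and no face of $T$ has its boundary loop contained in $Y$, the graph $T^{(1)}$ has more than $\theta\ell|T|$ edges outside $Y$.
\end{defi}

Because $\theta>1/2$, closed graphs absorb chains of nearly minimal length.

\begin{lem}\label{absorb}
Let $Y$ be $\Delta$-closed, and suppose that $\partial\Delta=\gamma+\kappa$, where the chain $\kappa$ lies in $Y$. Then there is a chain $\kappa'$ in $Y$ such that $\partial\kappa'=\partial\gamma$ and
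\[|\gamma\setminus Y|\leq\eta^{-1}\max\{0,\ |\gamma|-|\kappa'|\}.\]
\end{lem}
\begin{proof}
Let $T$ be the set of faces of $\Delta$ whose boundary loops are not contained in $Y$, and put $\kappa'=\kappa+\partial(\Delta\setminus T)$. Then $\kappa'$ lies in $Y$ and $\partial T=\gamma+\kappa'$. In particular, $\partial\kappa'=\partial\gamma$ and $\gamma\setminus Y=\partial T\setminus Y$. Thus $|\gamma\setminus Y|\leq\ell|T|$, and we may assume that $T\neq\emptyset$.

Let $E$ be the number of edges of $T^{(1)}$ outside $Y$. The boundary loops of $T$ traverse each edge of $\partial T$ at least once, and every other edge of $T^{(1)}$ at least twice. Therefore
\begin{align*}
\ell|T|&\geq 2E-|\partial T\setminus Y|+|\partial T\cap Y|\\
&\geq 2E-|\gamma\setminus Y|+|\kappa'|-|\gamma\cap Y|=2E+|\kappa'|-|\gamma|.
\end{align*}
Since $2E>2\theta\ell|T|=(1+\eta)\ell|T|$, we obtain $\eta\ell|T|<|\gamma|-|\kappa'|$.
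\end{proof}

The following lemma is the main tool. It concerns one graph that stays fixed and a second graph that is translated. After a bounded enlargement of both, a definite proportion of any family of small fillings is accounted for.

\begin{lem}[Gluing lemma]\label{gluing}
For every $K\geq1$ there is $C=C(d,K)$ such that a.a.s.\ the following holds. Let $P,Q$ be $K$-graphs and let $I$ be a finite nonempty set. For $i\in I$, let $u_i\in G$, let $\Delta_i$ be a set of at most $K$ faces, and put
\[P_i=P\cup\Delta_i^{(1)},\qquad Q_i=Q\cup u_i^{-1}\Delta_i^{(1)}.\]
Then there is $j\in I$ such that, for at least $|I|/C$ indices $i$, some $\Delta_i$-closed graph $Y_i$ satisfies
\begin{equation}\label{sandwich}
P\cup u_iQ\ \subset\ Y_i\ \subset\ P_j\cup u_iQ_j.
\end{equation}
\end{lem}
\begin{proof}
Write $j\to i$ if a $\Delta_i$-closed graph satisfying \eqref{sandwich} exists. We have $i\to i$, since a graph containing $\Delta_i^{(1)}$ is $\Delta_i$-closed. We claim that, for some bounded $M$, any $M$ indices include two distinct ones with $j\to i$.

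Fix a bounded integer $N>16K/\eta$. The formal disjoint unions $\Delta_i\sqcup u_i^{-1}\Delta_i$ have at most $2K$ elements each. By the sunflower lemma \cite{ER60}, if $M$ is large in terms of $K$ and $N$, then any $M$ indices include $N$ for which all pairwise intersections of these sets are equal. (Repeated sets are allowed, since $N$ equal sets have this property.) Call these indices $1,\dots,N$. There are then sets of faces $S,S'$ such that, for $i\neq j$,
\begin{equation}\label{sunflower}
\Delta_i\cap\Delta_j=S,\qquad u_i^{-1}\Delta_i\cap u_j^{-1}\Delta_j=S'.
\end{equation}
Put
\[P_0=P\cup S^{(1)},\qquad Q_0=Q\cup S'^{(1)},\qquad Y_i=P_0\cup u_iQ_0.\]
The graphs $P_0$ and $Q_0$ have at most $4K\ell$ edges in total, and \eqref{sandwich} holds for all $i,j\leq N$. So the claim follows if some $Y_i$ is $\Delta_i$-closed.

Suppose that none is. For each $i$, choose a nonempty $T_i\subset\Delta_i$ such that no face of $T_i$ has its boundary loop in $Y_i$, and $T_i^{(1)}$ has at most $\theta\ell|T_i|$ edges outside $Y_i$. Then $T_i$ is disjoint from $S$ and from $u_iS'$. By \eqref{sunflower},
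\begin{equation}\label{petals}
\text{the sets $T_i$ are pairwise disjoint, and so are the sets $u_i^{-1}T_i$.}
\end{equation}

We build a pattern whose faces are those of $T_1,\dots,T_N$. Let $f\in T_i$, and let $e$ be its $t$-th edge. Give the slot $(f,t)$ a type and a value as follows:
\begin{itemize}
\item if $e\in P_0$, the type is $\mathsf P$ and the value is $e$;
\item if $e\notin P_0$ and $e\in u_iQ_0$, the type is $\mathsf Q$ and the value is $u_i^{-1}e$;
\item if $e\notin Y_i$, the type is $i$ and the value is $e$.
\end{itemize}
Declare two slots equivalent when they have the same type and the same value.

This relation is generated by a bounded number of matchings. To see this, cut the boundary loop of each face of $T_i$ into tiles. Cut these again at the endpoints of their intersections with the tiles of $P_0$ and of $u_iQ_0$. We get a bounded number of intervals of slots. On each of them the type is constant, and the values trace a tile with the same label. Two tiles meet in at most one subpath, so each pair of intervals of the same type requires at most one matching.

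The pattern is reduced. Indeed, suppose that $f\in T_i$ and $f'\in T_j$ carry the same relator and that $(f,t)$ is equivalent to $(f',t)$. By \eqref{rigid}, either $f=f'$ or $u_i^{-1}f=u_j^{-1}f'$. In both cases \eqref{petals} gives $i=j$ and $f=f'$.

The pattern has $n$ faces, where $N\leq n\leq KN$. Its number of edges is at most
\[4K\ell+\theta\ell n<\tfrac{\eta}{4}\ell n+\theta\ell n=\theta'\ell n.\]
This contradicts Lemma \ref{sparse}, and proves the claim.

Finally, join distinct indices $i,j\in I$ when $i\to j$ or $j\to i$. This graph has no independent set of size $M$. By Tur\'an's theorem, its average degree $a$ satisfies $a+1\geq|I|/M$. Counting the arrows $i\to i$ as well, there are at least $|I|(1+a/2)\geq|I|^2/(2M)$ arrows. So some $j$ is the origin of at least $|I|/(2M)$ of them.
\end{proof}

\section{Number of geodesic quadrilaterals}

We first show that among long geodesics that stay close to one another, a definite proportion pass through one vertex. Fix an integer $L_0=L_0(d)\geq 4D+4D/\eta+1$.

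\begin{lem}\label{common}
There is $C=C(d)$ such that a.a.s.\ the following holds. Let $\alpha$ be a geodesic of length $L_0\ell$. Let $(\gamma_i)_{i\in I}$ be a finite nonempty family of geodesics whose endpoints are within distance $D\ell$ of the respective endpoints of $\alpha$. Then some vertex lies on $\gamma_i$ for at least $|I|/C$ indices $i$.
\end{lem}
\begin{proof}
Extend $\gamma_i$ by two geodesics of length at most $D\ell$ to a path with the same endpoints as $\alpha$. This path has length at most $(L_0+4D)\ell$. Let $\widehat\gamma_i$ be its chain, and let $\Delta_i$ be a filling of the loop that it forms with $\alpha$.

Apply Lemma \ref{gluing} with $P=Q=\alpha$ and $u_i=1$. We obtain a graph $P'$, made of a bounded number of tiles, and a set $I'\subset I$ with $|I|/|I'|$ bounded. For each $i\in I'$ there is a $\Delta_i$-closed graph between $\alpha$ and $P'$. Every chain with the same boundary as $\alpha$ has at least $L_0\ell$ edges, so Lemma \ref{absorb} gives $|\widehat\gamma_i\setminus P'|\leq4D\ell/\eta$.

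The geodesic $\gamma_i$ has at least $(L_0-2D)\ell$ edges, and all but at most $2D\ell$ of them belong to $\widehat\gamma_i$. By the choice of $L_0$, at least $\ell$ of them lie in $P'$. As $P'$ has at most a bounded multiple of $\ell$ edges, the pigeonhole principle finishes the proof.
\end{proof}

Next we count quadrilaterals of size comparable to $\ell$. The hypothesis is that the two prescribed sides are, together, at least as long as the other two.

\begin{lem}\label{local}
For every $L\geq1$ there is $C=C(d,L)$ such that a.a.s.\ the following holds. Let $x,x',y,y'\in G$ satisfy $\dist(x,x')\leq L\ell$ and $\dist(y,y')\leq L\ell$. Let $i,j\geq0$ be integers with
\[i+j\leq\dist(x,x')+\dist(y,y').\]
Then the set
\[U=\{u\in G:\dist(x,uy)=i,\ \dist(x',uy')=j\}\]
has at most $C(i+1)$ elements.
\end{lem}
\begin{proof}
The set $U$ is finite, and we may assume that it is nonempty. Choose geodesics $P=[x,x']$ and $Q=[y,y']$. For $u\in U$, choose geodesics $\gamma_u=[x,uy]$ and $\gamma'_u=[x',uy']$.

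\medskip\noindent\textbf{Step 1. After enlargement, the prescribed sides meet.}
The sides $P$, $\gamma_u'$, $uQ$ and $\gamma_u$ form a loop of length at most $4L\ell$. Let $\Delta_u$ be a filling of it. Lemma \ref{gluing} gives graphs $P'\supset P$ and $Q'\supset Q$, each made of a bounded number of tiles, and a set $U'\subset U$ with $|U|/|U'|$ bounded. For each $u\in U'$ there is a $\Delta_u$-closed graph $Y$ with
\[P\cup uQ\subset Y\subset P'\cup uQ'.\]

We claim that $P'$ meets $uQ'$ for every $u\in U'$. Suppose that they are disjoint. Then any chain in $Y$ with boundary $x+x'+uy+uy'$ splits into a chain in $P'$ with boundary $x+x'$ and a chain in $uQ'$ with boundary $uy+uy'$. So it has at least $i+j$ edges.

Apply Lemma \ref{absorb} to $\gamma=\gamma_u+\gamma_u'$. The preceding bound gives $|\kappa'|\geq i+j\geq|\gamma|$, so $\gamma$ lies in $Y$. The same bound now applies to $\gamma$ itself, and shows that $\gamma_u$ and $\gamma_u'$ have no common edge. Hence the path $\gamma_u$ lies in $Y$. It joins $P'$ to $uQ'$, a contradiction.

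\medskip\noindent\textbf{Step 2. After a second enlargement, they contain $\gamma_u$.}
A filling lies within a bounded multiple of $\ell$ of its loop. So $P'$ lies within such a distance of $x$, and $Q'$ within such a distance of $y$. Add to $P'$ a geodesic from $x$ to each of its tiles, and do the same for $Q'$ and $y$. Both graphs are now connected, and they still consist of a bounded number of tiles.

For $u\in U'$, Step 1 provides a simple path $\kappa_u$ from $x$ to $uy$ in $P'\cup uQ'$. Its length is at most a bounded multiple of $\ell$. Let $\Delta_u'$ be a filling of the loop formed by $\kappa_u$ and $\gamma_u$. Apply Lemma \ref{gluing} to $P'$, $Q'$ and these fillings. We get graphs $P''\supset P'$ and $Q''\supset Q'$, each made of a bounded number of tiles, and a set $U''\subset U'$ with $|U'|/|U''|$ bounded. For $u\in U''$, some $\Delta'_u$-closed graph contains $\kappa_u$ and is contained in $P''\cup uQ''$. Since $\gamma_u$ is a geodesic, no chain with the same boundary is shorter. Lemma \ref{absorb} therefore gives
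\[\gamma_u\subset P''\cup uQ''\qquad\text{for all }u\in U''.\]

\medskip\noindent\textbf{Step 3. Counting.}
For $u\in U''$, let $v$ be the last vertex of $\gamma_u$ that belongs to $P''$. The part of $\gamma_u$ from $v$ to $uy$ lies in $uQ''$. Thus $w=u^{-1}v$ is a vertex of $Q''$, and its distance to $y$ in the path metric of $Q''$ is exactly $i-\dist(x,v)$.

We have $\dist(x,v)\leq i$, so by Lemma \ref{counting}(i) the number of possible $v$ is at most a bounded multiple of $i+1$. Given $v$, the number of possible $w$ is bounded by Lemma \ref{counting}(ii). Since $u=vw^{-1}$, this bounds $|U''|$, and hence $|U|$, as required.
\end{proof}

\begin{thm}\label{quadrilaterals}
If $d<1/2$, there is $C=C(d)$ such that a.a.s., for all $g,h\in G_\ell(m,d)$,
\[\#\{u : |gu|=|g|,\ |uh|=|h|\}\leq C(|g|+1).\]
\end{thm}
\begin{proof}
Put $r=|g|$ and $k=|h|$. Fix geodesics $\alpha$ from $1$ to $g^{-1}$ and $\beta$ from $1$ to $h$. For each solution $u$, choose geodesics $\alpha_u$ from $u$ to $g^{-1}$ and $\beta_u$ from $1$ to $uh$. Their lengths are $r$ and $k$. All four are parametrized by arc length.

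Let $t=|u|/2$, so that $t\leq\min(r,k)$. The triangles with vertices $1,u,g^{-1}$ and $1,u,uh$ are isosceles, and in both the Gromov products at $1$ and at $u$ equal $t$. We use the same geodesic from $1$ to $u$ in both. By thinness, the two points in each of the following pairs are at distance at most $D\ell$:
\begin{equation}\label{legs}
\begin{array}{lll}
\alpha_u(s)\text{ and }\alpha(s) &\text{for}& t\leq s\leq r,\\
\beta_u(s)\text{ and }\alpha(s) &\text{for}& 0\leq s\leq t,\\
u^{-1}\alpha_u(s)\text{ and }\beta(s) &\text{for}& 0\leq s\leq t,\\
u^{-1}\beta_u(s)\text{ and }\beta(s) &\text{for}& t\leq s\leq k.
\end{array}
\end{equation}

Sort the solutions into at most $r/\ell+1$ classes according to the value of $t_0=\ell\lfloor t/\ell\rfloor$. Let $U$ be a nonempty class, and put
\[J^-=[t_0-L_0\ell,\ t_0],\qquad J^+=[t_0+\ell,\ t_0+\ell+L_0\ell].\]
We choose four vertices in turn. Each application of Lemma \ref{common} below is justified by the corresponding line of \eqref{legs}. After it, we keep only those $u$ whose segment passes through the chosen vertex.
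\begin{itemize}
\item If $J^+\subset[0,r]$, apply Lemma \ref{common} to the segments $\alpha_u(J^+)$ to get a vertex $x$. Otherwise put $x=g^{-1}$.
\item If $t_0\geq L_0\ell$, apply it to the segments $\beta_u(J^-)$ to get $x'$. Otherwise put $x'=1$.
\item If $t_0\geq L_0\ell$, apply it to the segments $u^{-1}\alpha_u(J^-)$ to get $y$. Otherwise put $y=1$.
\item If $J^+\subset[0,k]$, apply it to the segments $u^{-1}\beta_u(J^+)$ to get $y'$. Otherwise put $y'=h$.
\end{itemize}
We are left with $U'\subset U$ such that $|U|/|U'|$ is bounded. For $u\in U'$, the geodesic $\alpha_u$ visits $u,uy,x,g^{-1}$ in this order, and $\beta_u$ visits $1,x',uy',uh$ in this order. Consequently the numbers
\begin{align*}
i&=\dist(x,uy)=r-|y|-\dist(x,g^{-1}),\\
j&=\dist(x',uy')=k-|x'|-\dist(y',h)
\end{align*}
do not depend on $u\in U'$. Adding the triangle inequalities
\begin{align*}
r&\leq|x'|+\dist(x',x)+\dist(x,g^{-1}),\\
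k&\leq|y|+\dist(y,y')+\dist(y',h)
\end{align*}
gives $i+j\leq\dist(x,x')+\dist(y,y')$.

By \eqref{legs}, each of $x,x'$ is within $D\ell$ of a point $\alpha(s)$ with $t_0-L_0\ell\leq s\leq t_0+\ell+L_0\ell$. The same is true of $y,y'$ and $\beta$. So Lemma \ref{local} applies with $L=2L_0+2D+1$. As $i\leq\min(r,2L\ell)$, we obtain
\[|U|\leq C'\big(\min(r,2L\ell)+1\big)\]
with $C'=C'(d)$. If $r<\ell$ there is only one class, and otherwise there are at most $2r/\ell$. In both cases the total is at most a bounded multiple of $r+1$.
\end{proof}

\section{Haagerup's inequality at density \texorpdfstring{$d<1/2$}{d<1/2}}

Let $S_r$ denote the sphere of radius $r$ in $G$.

\begin{thm}\label{haagerup}
For every $d<1/2$ there is $C=C(d)\geq1$ such that, for every $m\geq2$, a.a.s.\ the following holds in $G=G_\ell(m,d)$ for all $r\geq0$ and all $f\in\CC[G]$.
\begin{enumerate}[(i)]
\item If $f$ is supported on $S_r$, then $\|f\|_G\leq C(r+1)\|f\|_2$.
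\item If $f$ is supported on the ball of radius $r$, then $\|f\|_G\leq C(r+1)^{3/2}\|f\|_2$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $C_0$ be the constant of Theorem \ref{quadrilaterals}. Let $f$ be supported on $S_r$ and $\psi$ on $S_k$. In the following sums, $a,a'\in S_r$ and $b,b'\in S_k$ satisfy $ab=a'b'$. Grouping the factors that belong to opposite sides, and using the symmetry $(a,b)\leftrightarrow(a',b')$, we get
\begin{align*}
\|f*\psi\|_2^2&\leq\sum|f(a)\psi(b')|\,|f(a')\psi(b)|\\
&\leq\frac12\sum\big(|f(a)\psi(b')|^2+|f(a')\psi(b)|^2\big)=\sum|f(a)|^2|\psi(b')|^2.
\end{align*}
Given $a$ and $b'$, a term of the sum is determined by $u=a^{-1}a'$, because $a'=au$ and $b=ub'$. This element satisfies $|au|=|a|$ and $|ub'|=|b'|$. By Theorem \ref{quadrilaterals},
\[\|f*\psi\|_2^2\leq C_0(r+1)\|f\|_2^2\|\psi\|_2^2.\]

Now let $\psi$ be any finitely supported function, and let $\psi_k$ be its restriction to $S_k$. The function $f*\psi_k$ vanishes at $z$ unless $\big||z|-k\big|\leq r$. So at most $2r+1$ of these functions are nonzero at any point, and the Cauchy--Schwarz inequality gives
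\[\|f*\psi\|_2^2\leq(2r+1)\sum_k\|f*\psi_k\|_2^2\leq2C_0(r+1)^2\|f\|_2^2\|\psi\|_2^2.\]
This proves (i). For (ii), let $f_s$ be the restriction of $f$ to $S_s$. Then
\[\|f\|_G\leq C\sum_{s\leq r}(s+1)\|f_s\|_2\leq C(r+1)^{3/2}\|f\|_2.\qedhere\]
\end{proof}

\begin{cor}\label{products}
With the same constant $C$, a.a.s.\ all finite sets $A,B\subset G$ with $A$ contained in the ball of radius $r$ satisfy
\[|AB|\geq\frac{|A||B|}{C^2(r+1)^3}.\]
\end{cor}
\begin{proof}
The function $1_A*1_B$ has support $AB$ and sum $|A||B|$. Hence
\[|A|^2|B|^2\leq|AB|\,\|1_A*1_B\|_2^2\leq|AB|\,C^2(r+1)^3|A||B|.\qedhere\]
\end{proof}

\section{Strong convergence to the free group}

For a matrix $A\in M_N(\CC[F_m])$ and $\Gamma\in\{F_m,G\}$, let $\|A\|_\Gamma$ be the norm of the operator that $A$ induces on $\ell^2(\Gamma)^N$. We use the standard device of applying rapid decay to a high power of $A^*A$; it appears in the context of strong convergence in \cite{LM22}, for example.

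\begin{thm}\label{strong}
If $d<1/2$, there is $C=C(d)$ such that a.a.s.\ the following holds for $G=G_\ell(m,d)$. For all $N\geq1$, all $1\leq r\leq\ell/C$, and every nonzero $A\in M_N(\CC[F_m])$ supported on the ball of radius $r$,
\[\left|\log\frac{\|A\|_G}{\|A\|_{F_m}}\right|\leq C\,\frac{r\log(N\ell)}{\ell}.\]
\end{thm}
\begin{proof}
Taking $C\geq6/\eta$, we may put $n=\lfloor\eta\ell/(6r)\rfloor\geq1$. The matrix $W=(A^*A)^n$ is supported on the ball of radius $2nr\leq\eta\ell/3$, which injects into $G$ by the girth bound. So the quantity
\[\|W\|_2^2=\sum_{i,j}\|W_{ij}\|_2^2\]
is the same in $F_m$ and in $G$. Let $C_1$ be the constant of Theorem \ref{haagerup}. For both groups $\Gamma$,
\[N^{-1/2}\|W\|_2\leq\|W\|_\Gamma\leq\Big(\sum_{i,j}\|W_{ij}\|_\Gamma^2\Big)^{1/2}\leq C_1\ell^{3/2}\|W\|_2.\]
The first inequality follows by applying $W$ to the $N$ basis vectors supported at the identity. The last one is Theorem \ref{haagerup}(ii) for $G$, and follows in the same way from Haagerup's inequality for $F_m$. Since $\|W\|_\Gamma=\|A\|_\Gamma^{2n}$ and $2n\geq\eta\ell/(6r)$, we conclude that
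\[\left|\log\frac{\|A\|_G}{\|A\|_{F_m}}\right|\leq\frac{6r}{\eta\ell}\log\big(C_1\ell^{3/2}N^{1/2}\big).\qedhere\]
\end{proof}

\begin{rem}
The factor $r+1$ in Theorem \ref{haagerup}(i) has the optimal order. In $F_m$, the indicator function $\chi_r$ of the sphere of radius $r$ satisfies
\[\|\chi_r\|_{F_m}=\Big(1+\frac{q-1}{q+1}\,r\Big)q^{-r/2}\|\chi_r\|_2^2\geq\Big(1+\frac r2\Big)\|\chi_r\|_2\]
by \cite{Coh82}. For each fixed $r$, Theorem \ref{strong} shows that $\|\chi_r\|_G$ converges in probability to this value.
\end{rem}

\begin{thebibliography}{Opp26}
\bibitem[AD12]{AD12} G. Arzhantseva and C. Dru\c{t}u, \textit{Geometry of infinitely presented small cancellation groups, rapid decay and quasi-homomorphisms}, arXiv:1212.5280.
\bibitem[Coh82]{Coh82} J. M. Cohen, \textit{Operator norms on free groups}, Boll. Un. Mat. Ital. B (6) 1 (1982).
\bibitem[DS20]{DS20} T. Delzant and M. Steenbock, \textit{Product set growth in groups and hyperbolic geometry}, J. Topol. 13 (2020).
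\bibitem[ER60]{ER60} P. Erd\H{o}s and R. Rado, \textit{Intersection theorems for systems of sets}, J. London Math. Soc. 35 (1960).
\bibitem[Gro93]{Gro93} M. Gromov, \textit{Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. 182, 1993.
\bibitem[GM21]{GM21} D. Gruber and J. M. Mackay, \textit{Random triangular Burnside groups}, Israel J. Math. 244 (2021).
\bibitem[Haa79]{Haa79} U. Haagerup, \textit{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. 50 (1979).
\bibitem[dlH88]{dlH88} P. de la Harpe, \textit{Groupes hyperboliques, alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint}, C. R. Acad. Sci. Paris S\'er. I 307 (1988).
\bibitem[Hru93]{Hru93} E. Hrushovski, \textit{A new strongly minimal set}, Ann. Pure Appl. Logic 62 (1993).
\bibitem[Jol90]{Jol90} P. Jolissaint, \textit{Rapidly decreasing functions in reduced $C^*$-algebras of groups}, Trans. Amer. Math. Soc. 317 (1990).
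\bibitem[KV26]{KV26} O. Kharlampovich and A. Vdovina, \textit{Random groups and cocompact actions on buildings}, arXiv:2612.34889.
\bibitem[LM22]{LM22} L. Louder and M. Magee, \textit{Strongly convergent unitary representations of limit groups}, arXiv preprint, 2022.
\bibitem[Odr21]{Odr21} T. Odrzyg\'o\'zd\'z, \textit{Nonplanar isoperimetric inequality for random groups}, arXiv preprint, 2021.
\bibitem[Oll04]{Oll04} Y. Ollivier, \textit{Sharp phase transition theorems for hyperbolicity of random groups}, Geom. Funct. Anal. 14 (2004).
\bibitem[Oll05]{Oll05} Y. Ollivier, \textit{Cogrowth and spectral gap of generic groups}, Ann. Inst. Fourier 55 (2005).
\bibitem[Oll07]{Oll07} Y. Ollivier, \textit{Some small cancellation properties of random groups}, Internat. J. Algebra Comput. 17 (2007).
\bibitem[Opp26]{Opp26} I. Oppenheim, \textit{The property (T) threshold for random groups and Banach fixed point properties}, arXiv:2609.21255.
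\bibitem[SY26]{SY26} M. Saks and G. Yehuda, \textit{Growth of approximate groups in hyperbolic groups}, arXiv:2606.13632.
\bibitem[Tsa22]{Tsa22} T.-H. Tsai, \textit{Phase transition for the existence of van Kampen 2-complexes in random groups}, arXiv preprint, 2022.
\bibitem[Tsa24]{Tsa24} T.-H. Tsai, \textit{Parallel geodesics and minimal stable length of random groups}, arXiv preprint, 2024.
\end{thebibliography}

\end{document}
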